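\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cf}{\mathfrak c}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\Om}{\tilde\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Solid angle decomposition of polyhedral cones by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

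\begin{document}

\begin{abstract}
Fitisone and Zhou proved that a simplicial cone in $\R^n$ is a signed sum of
at most $(n-1)!$ cones with tridiagonal Gram matrices, either modulo cones
containing lines or modulo lower dimensional cones. This makes the
hypergeometric series of Aomoto and Ribando available for every solid angle.
We give a short proof that uses only linear algebra. One telescoping sum,
iterated, yields an exact identity among half-open cones, and the two
decompositions are two ways of closing these cones. Neither Brion--Vergne
decomposition nor duality of cones is needed. We also prove Fitisone and
Zhou's bound on the truncation error in a few lines, in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

The solid angle measure of a cone records the fraction of space that the cone
fills. It is at once the volume of a spherical polytope and a Gaussian
probability, and so its computation has interested both geometers and
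statisticians.

\begin{definition}
The \emph{normalized solid angle measure} of a polyhedral cone
$C\subseteq\R^n$ is
\begin{equation}\label{eq:gauss}
\Om_n(C)=\pi^{-n/2}\int_C e^{-\|\bx\|^2}\,d\bx .
\end{equation}
\end{definition}

Polyhedral cones can be subdivided into simplicial ones, and lower dimensional
cones have measure zero. The basic case is therefore the cone
$\cf(\bv_1,\dots,\bv_n)$ of nonnegative combinations of a basis. Aomoto
\cite{Aomoto} and Ribando \cite{Ribando} expanded its measure in a power
series, whose convergence is governed by the following matrix.

\begin{definition}
Let $C=\cf(\bv_1,\dots,\bv_n)$, where the $\bv_i$ are linearly independent
unit vectors in $\R^n$. The \emph{associated matrix} $M_n(C)$ has diagonal
entries $1$ and off-diagonal entries $-|\bv_i\cdot\bv_j|$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2 and Corollary 3.3]{Ribando}}]
\label{thm:ribando}
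With $C$ as above, let $V$ be the matrix with columns $\bv_1,\dots,\bv_n$.
If $M_n(C)$ is positive definite, then
\[
\Om_n(C)=\frac{|\det V|}{(4\pi)^{n/2}}\sum_{\ba\in\N^{\binom n2}}\;
\prod_{i<j}\frac{(-2\,\bv_i\cdot\bv_j)^{a_{ij}}}{a_{ij}!}\;
\prod_{i=1}^n\Gamma\Bigl(\frac{1+\sum_{j\ne i}a_{ij}}2\Bigr),
\]
where $a_{ji}=a_{ij}$, and the series converges absolutely.
\end{theorem}

To see this, put $\bx=V\bt$ in \eqref{eq:gauss}, expand each factor
$\exp(-2t_it_j\,\bv_i\cdot\bv_j)$, and integrate term by term over
$\bt\in[0,\infty)^n$. The absolute values of the terms add up to the
integrable function $\exp(-\bt^TM_n(C)\,\bt)$.

The hypothesis of Theorem~\ref{thm:ribando} often fails. Fitisone and Zhou
\cite{FZ} removed this obstacle by writing any simplicial cone as a signed sum
of cones that satisfy it. They did so twice, modulo cones containing lines and
modulo lower dimensional cones. They also showed that $(n-1)!$ cones suffice
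and that the Gram matrices $V^TV$ can be made tridiagonal. Their proofs start
from two decompositions of Brion and Vergne \cite{BV}, in the form given in
\cite[Section 3.2]{BBKV}. Both depend, directly or through \cite{BBKV}, on the
theorem that linear relations among indicator functions of cones pass to the
dual cones \cite[Corollary 2.8]{BP}.

The dual problem, in which the facet normals have a tridiagonal Gram matrix,
is Schl\"afli's signed decomposition into orthoschemes \cite[\S25]{Schlafli}.
Miwa, Hayter and Kuriki \cite{MHK} used it to compute normal orthant
probabilities. Lotz \cite{Lotz} recently gave a short derivation for a generic
apex, with lower dimensional cones and cones containing lines both discarded.
To pass from orthoschemes to the cones of \cite{FZ}, one again needs duality.
We also mention Craig \cite{Craig}, who expressed orthant probabilities through
those of autoregressive sequences. A first-order autoregressive sequence has a
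tridiagonal inverse covariance matrix, so his work is a probabilistic
forerunner of \cite{FZ}.

In this paper, we prove both decompositions, with the count and the
tridiagonal structure, by one argument that quotes no theorem about cones.
The only geometric input is that real numbers with sum zero cannot all have
the same sign. In Section~\ref{sec:exact}, this makes an alternating sum
telescope (Lemma~\ref{lem:step}), and an induction gives an exact
decomposition into half-open cones (Proposition~\ref{prop:exact}). In
Section~\ref{sec:closed}, we close the cones and obtain the main theorem
(Theorem~\ref{thm:main}). In Section~\ref{sec:error}, we prove the truncation
bound of \cite{FZ} (Theorem~\ref{thm:error}). The original proof, written out
for $n=3$, analyzes ratios of coefficients using Horn's theory of
hypergeometric series. We only rescale the variables.

The theorems are Fitisone and Zhou's, and so is the plan of making all but one
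of the other generators orthogonal to the last one and then recursing. What we
add is the direct proof of this step in an exact form, which serves both
decompositions, and the argument of Section~\ref{sec:error}. Several devices
are borrowed. Exact identities among half-open cones appear in
\cite{KV,BBKV}; in particular, Lemma~\ref{lem:step} is a counterpart, for
linear forms with sum zero, of the partition of space that \cite{BBKV}
attaches to vectors with sum zero. Relations such as \eqref{eq:vanish} go back
to Varchenko and Gelfand \cite{VG}, and reversing a generator modulo lines to
Varchenko \cite{Varchenko} and Lawrence \cite{Lawrence}. Tao, Xin and Zhang
\cite{TXZ} use a different telescoping sum, of rational generating functions,
to decompose a cone with respect to a line.

\section{Exact decomposition method}\label{sec:exact}

\subsection{Telescoping decomposition with respect to a hyperplane}

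We write $[A]$ for the indicator function of a set or a condition $A$, and
$\langle\bv_1,\dots,\bv_m\rangle$ for a linear span. A \emph{signed sum} of
sets is a sum of their indicator functions with coefficients $\pm1$.

\begin{definition}
The \emph{positive half-lines} are $(0,\infty)$ and $[0,\infty)$, and the
\emph{negative half-lines} are their complements in $\R$. A \emph{half-open
cone on} linearly independent vectors $\bv_1,\dots,\bv_m\in\R^n$ is a set
\[
K=H_1\bv_1+\dots+H_m\bv_m,
\]
where each $H_j$ is one of these four half-lines. For $m=0$, it is
$\{\mathbf 0\}$.
\end{definition}

Closed simplicial cones are included. We may reorder the $\bv_j$, or multiply
them by nonzero scalars of either sign, if we adjust the $H_j$ accordingly.
If $x_1,\dots,x_m$ are the coordinates on
$W=\langle\bv_1,\dots,\bv_m\rangle$ in this basis, then
\begin{equation}\label{eq:product}
[K]=\prod_{j=1}^m[x_j\in H_j]\quad\text{on }W.
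\end{equation}
Conversely, any basis of the linear forms on $W$ is a system of coordinates,
so any such product describes a half-open cone.

\begin{lemma}\label{lem:step}
Let $K$ be a half-open cone whose span $W$ has dimension $m\ge1$, and let
$\bu\in\R^n$. Then $[K]$ is a signed sum of at most $m$ half-open cones, each
on a basis $\bv_1,\dots,\bv_m$ of $W$ with $\bv_1,\dots,\bv_{m-1}$ orthogonal
to $\bu$.
\end{lemma}

\begin{proof}
Let $f(\bx)=\bx\cdot\bu$ on $W$. If $f=0$, take $K$ itself. Otherwise, rescale
and reorder the coordinates in \eqref{eq:product} so that $f=x_1+\dots+x_r$
with $r\ge1$, and so that $H_1,\dots,H_k$ are negative and $H_{k+1},\dots,H_r$
are positive, where $0\le k\le r$. The forms
\[
(y_0,\dots,y_r)=(x_1,\dots,x_k,\,-f,\,x_{k+1},\dots,x_r)
\]
have sum zero. For $j\ne k$, choose $p_j$ to be $[y_j>0]$ or $[y_j\ge0]$ so
that, with $q_j=1-p_j$, the product \eqref{eq:product} reads
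\[
[K]=q_0\cdots q_{k-1}\,p_{k+1}\cdots p_r\;g,
\qquad g=\prod_{j>r}[x_j\in H_j].
\]
Choose $p_k$ to be $[y_k>0]$ or $[y_k\ge0]$ so that a strict and a weak
inequality both occur among $p_0,\dots,p_r$, and put $q_k=1-p_k$. If all the
$p_j$ were $1$ at some point, then $\sum y_j$ would be positive there. If all
the $q_j$ were $1$, it would be negative. Hence
\begin{equation}\label{eq:vanish}
p_0\cdots p_r=q_0\cdots q_r=0 .
\end{equation}

Put $d_i=q_0\cdots q_{i-1}\,p_i\cdots p_r\,g$ for $0\le i\le r+1$, and define
$K_0,\dots,K_r\subseteq W$ by
\[
[K_i]=q_0\cdots q_{i-1}\,p_{i+1}\cdots p_r\;g=d_i+d_{i+1}.
\]
By \eqref{eq:vanish},
\begin{equation}\label{eq:telescope}
\sum_{i=0}^r(-1)^i[K_i]=d_0+(-1)^rd_{r+1}=0 .
\end{equation}
Since $K_k=K$, this expresses $[K]$ as a signed sum of the $r\le m$ sets $K_i$
with $i\ne k$.

The $m$ forms that define such a $K_i$ are a system of coordinates on $W$,
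because the omitted form $y_i$ is minus the sum of the other $y_j$. So $K_i$
is a half-open cone. One of its coordinates is $-f$. If we list it last, then
$f$ vanishes on the first $m-1$ basis vectors.
\end{proof}

\subsection{Solid angle decomposition into half-open cones}

We call a sequence of vectors \emph{tridiagonal} if its Gram matrix is, that
is, if any two terms at least two places apart are orthogonal.

Let $W'$ be a subspace, $\bv\notin W'$ a vector, and $H$ a half-line. For
$A\subseteq W'$,
\begin{equation}\label{eq:lift}
[A+H\bv](\bx+t\bv)=[A](\bx)\,[t\in H]\qquad(\bx\in W',\ t\in\R).
\end{equation}
So a linear identity among indicator functions of subsets of $W'$ remains true
when $H\bv$ is added to every set.

\begin{proposition}\label{prop:exact}
Let $K$ be a half-open cone whose span $W$ has dimension $m$, and let
$\bu\in\R^n$. Then $[K]$ is a signed sum of at most $m!$ half-open cones, each
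on a basis $\bv_1,\dots,\bv_m$ of $W$ such that $(\bv_1,\dots,\bv_m,\bu)$ is
tridiagonal.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m\le1$, take $K$ itself. For $m\ge2$, each of
the at most $m$ cones given by Lemma~\ref{lem:step} has the form $K'+H\bv_m$,
where the span $W'$ of $K'$ has dimension $m-1$ and is orthogonal to $\bu$.
Apply the inductive hypothesis to the cone $K'$ and the vector $\bv_m$, and
add $H\bv_m$ using \eqref{eq:lift}. This gives at most $(m-1)!$ cones, each on
a tridiagonal basis $(\bv_1,\dots,\bv_m)$ of $W$. Appending $\bu$ keeps the
sequence tridiagonal, since $\bv_1,\dots,\bv_{m-1}\in W'$.
\end{proof}

\section{Decomposition into closed cones}\label{sec:closed}

\subsection{Associated matrices of tridiagonal bases}

The positive-definite criterion need not be tracked through the induction,
because it follows from tridiagonality (compare \cite[Theorem 4.1]{FZ}).

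\begin{lemma}\label{lem:signs}
Let $C$ be generated by a tridiagonal basis $(\bv_1,\dots,\bv_n)$ of unit
vectors. Then $M_n(C)$ is the Gram matrix of
$\varepsilon_1\bv_1,\dots,\varepsilon_n\bv_n$ for some signs
$\varepsilon_j=\pm1$. In particular, it is positive definite.
\end{lemma}

\begin{proof}
Take $\varepsilon_1=1$, and choose $\varepsilon_2,\dots,\varepsilon_n$ in turn
so that $\varepsilon_j\bv_j\cdot\varepsilon_{j+1}\bv_{j+1}\le0$.
\end{proof}

\subsection{Solid angle decomposition modulo lines or lower dimensional cones}

The following statement comprises Theorems 2.5 and 3.3 of \cite{FZ}, together
with the count and the tridiagonal refinement in Corollary 3.4 and Remark 4.2
there.

\begin{theorem}[Fitisone--Zhou]\label{thm:main}
Let $C=\cf(\bw_1,\dots,\bw_n)$, where the $\bw_j$ are linearly independent
unit vectors in $\R^n$. Let $\mathcal D$ be either
\begin{enumerate}[\rm(I)]
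\item the class of polyhedral cones that contain a line, or
\item the class of polyhedral cones of dimension less than $n$.
\end{enumerate}
Then there are $N\le(n-1)!$ cones $C_i$ and signs $s_i=\pm1$ such that
\[
[C]-\sum_{i=1}^Ns_i[C_i]
\]
is a signed sum of finitely many cones in $\mathcal D$, and each $C_i$ is
generated by a basis $\bv_1,\dots,\bv_n$ with the following properties:
\begin{enumerate}[\rm(a)]
\item every $\bv_j$ is a unit vector;
\item $\bv_n=\bw_n$;
\item $\langle\bv_1,\dots,\bv_{n-1}\rangle=\langle\bw_1,\dots,\bw_{n-1}\rangle$;
\item $\bv_j\cdot\bv_k=0$ whenever $|j-k|\ge2$;
\item there are signs $\varepsilon_j=\pm1$ with
$\bt^TM_n(C_i)\,\bt=\bigl\|\sum_j\varepsilon_jt_j\bv_j\bigr\|^2$ for all
$\bt\in\R^n$.
\end{enumerate}
In particular, every $M_n(C_i)$ is tridiagonal and positive definite.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:exact} with $K=\cf(\bw_1,\dots,\bw_{n-1})$ and
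$\bu=\bw_n$, add $[0,\infty)\bw_n$ using \eqref{eq:lift}, and normalize the
basis vectors. Then $[C]$ is a signed sum of at most $(n-1)!$ half-open cones,
each on a basis satisfying (a)--(d) and with $H_n=[0,\infty)$.

Write each of these cones as a product \eqref{eq:product}. Replace every
factor with a strict inequality, say $[y>0]$ with $y=\pm x_j$ and $j<n$, by
\[
-[y\le0]+1\quad\text{in case (I)},\qquad\qquad
[y\ge0]-[y=0]\quad\text{in case (II)},
\]
and expand. Taking the first summand every time gives
$\pm[\cf(\pm\bv_1,\dots,\pm\bv_{n-1},\bw_n)]$. These generators still satisfy
(a)--(d), and hence (e) by Lemma~\ref{lem:signs}. Every other term is, up to
sign, the indicator function of a closed polyhedral cone. In case (I), some
$x_j$ is unconstrained, so this cone contains the line $\R\bv_j$. In case
(II), it lies in some hyperplane $x_j=0$.
\end{proof}

For a tridiagonal basis, put $\beta_j=\bv_j\cdot\bv_{j+1}$. Only the exponents
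$b_j=a_{j,j+1}$ can be positive in a nonzero term of the series in
Theorem~\ref{thm:ribando}. With $b_0=b_n=0$, $|\bb|=\sum b_j$ and
$\bbeta^{\bb}=\prod\beta_j^{b_j}$, the series becomes
\begin{equation}\label{eq:series}
\frac{|\det V|}{(4\pi)^{n/2}}\sum_{\bb\in\N^{n-1}}A_{\bb}\,\bbeta^{\bb},
\qquad
A_{\bb}=\frac{(-2)^{|\bb|}}{b_1!\cdots b_{n-1}!}
\prod_{j=1}^n\Gamma\Bigl(\frac{1+b_{j-1}+b_j}2\Bigr).
\end{equation}

\begin{corollary}[{\cite[Corollaries 3.4 and 4.3]{FZ}}]
In case {\rm(II)} of Theorem~\ref{thm:main}, we have
$\Om_n(C)=\sum_{i=1}^Ns_i\Om_n(C_i)$, and each $\Om_n(C_i)$ is the sum of an
absolutely convergent series \eqref{eq:series} in $n-1$ variables.
\end{corollary}

\begin{proof}
Integrate the decomposition against $\pi^{-n/2}e^{-\|\bx\|^2}$, and apply
Theorem~\ref{thm:ribando} to each $C_i$.
\end{proof}

\begin{remark}
The construction is explicit. The signs and half-lines are read off from
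\eqref{eq:telescope} and the definition of the $K_i$. If $K$ is a half-open
cone on $\bw_1,\dots,\bw_m$, then the term that omits the coordinate $x_h$ is
a half-open cone on the basis displayed in
\[
\bx=\sum_{j\ne h}x_j\Bigl(\bw_j-\frac{\bw_j\cdot\bu}{\bw_h\cdot\bu}\,\bw_h\Bigr)
+f(\bx)\,\frac{\bw_h}{\bw_h\cdot\bu}.
\]
Up to scalars, these are the generators that appear in \cite{FZ}.
\end{remark}

\begin{remark}
Case (I) also computes $\Om_n(C)$, as in \cite[Corollary 2.6]{FZ}, and the
cones containing lines need no further decomposition. By \eqref{eq:gauss} and
Fubini's theorem, a cone containing $\R\bv_j$ has the same measure as its
orthogonal projection has in $\bv_j^\perp$. Among the inner products of
distinct remaining basis vectors, this projection can change only that of
$\bv_{j-1}$ and $\bv_{j+1}$, which become neighbors. So the basis stays
tridiagonal, and \eqref{eq:series} applies once all lines are removed and the
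vectors are normalized.
\end{remark}

\begin{example}
Let $n=3$ and $\bw_i\cdot\bw_j=\frac12$ for $i\ne j$, so that $M_3(C)$ is
singular. Equation \eqref{eq:telescope} says that
\[
[x_1\ge0]\,[x_2\ge0]=[x_1+x_2\ge0]\,[x_2\ge0]-[x_1+x_2\ge0]\,[x_1<0].
\]
The unit vector $\bz=\bw_2-\bw_1$ is orthogonal to $\bw_3$, and the two cases
of Theorem~\ref{thm:main} are
\begin{align*}
[C]&=[\cf(\bz,\bw_1,\bw_3)]+[\cf(-\bz,\bw_2,\bw_3)]-[\R\bz+\cf(\bw_2,\bw_3)],\\
[C]&=[\cf(\bz,\bw_1,\bw_3)]-[\cf(\bz,\bw_2,\bw_3)]+[\cf(\bw_2,\bw_3)].
\end{align*}
\end{example}

\section{Decay of the truncation error}\label{sec:error}

Fix a tridiagonal basis of unit vectors in $\R^n$, $n\ge2$. Let $G$ be its
Gram matrix and $\lambda_{\min}$ the least eigenvalue of $G$. Since $G$ is
positive definite with trace $n$, we have $0<\lambda_{\min}\le1$.

\begin{definition}
The \emph{truncation error} $E(N_1,\dots,N_{n-1})$ is the sum of
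$|A_{\bb}\,\bbeta^{\bb}|$ over all $\bb\in\N^{n-1}$ such that $b_j\ge N_j$ for
some $j$.
\end{definition}

Theorem 4.9 of \cite{FZ} asserts that the inequality below holds for some
choice of partial degrees $N_1,\dots,N_{n-1}$. We show that they can be taken
equal.

\begin{theorem}\label{thm:error}
Let $1-\lambda_{\min}<\rho<1$. There are arbitrarily large integers $N$ such
that
\[
E(N+\ell,\dots,N+\ell)\le\rho^{\ell}\,E(N,\dots,N)
\qquad\text{for all integers }\ell\ge1 .
\]
\end{theorem}

\begin{proof}
The symmetric tridiagonal matrix $I+(G-I)/\rho$ has unit diagonal and least
eigenvalue $1-(1-\lambda_{\min})/\rho>0$. It is therefore the Gram matrix of a
tridiagonal basis of unit vectors, with $\bbeta/\rho$ in place of $\bbeta$. By
Lemma~\ref{lem:signs} and Theorem~\ref{thm:ribando}, the sum
$\sum_{\bb}|A_{\bb}\,\bbeta^{\bb}|\,\rho^{-|\bb|}$ is finite. Every $\bb$
counted in $E(k,\dots,k)$ has $|\bb|\ge k$, so
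\[
e_k:=\rho^{-k}E(k,\dots,k)\le
\sum_{|\bb|\ge k}|A_{\bb}\,\bbeta^{\bb}|\,\rho^{-|\bb|}\longrightarrow0
\qquad(k\to\infty).
\]
Each tail of a nonnegative sequence tending to $0$ has a largest term. If
$e_N$ is such a term, then $e_{N+\ell}\le e_N$ for all $\ell\ge1$, which is
the required inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aomoto} K.~Aomoto, \emph{Analytic structure of Schl\"afli function},
Nagoya Math. J. \textbf{68} (1977), 1--16.

\bibitem{BBKV} V.~Baldoni, N.~Berline, M.~K\"oppe, and M.~Vergne,
\emph{Intermediate sums on polyhedra: computation and real Ehrhart theory},
Mathematika \textbf{59} (2013), 1--22; arXiv:1011.6002.

\bibitem{BP} A.~Barvinok and J.~E. Pommersheim, \emph{An algorithmic theory of
lattice points in polyhedra}, New Perspectives in Algebraic Combinatorics,
MSRI Publ. \textbf{38}, Cambridge Univ. Press, 1999, 91--147.

\bibitem{BV} M.~Brion and M.~Vergne, \emph{Residue formulae, vector partition
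functions and lattice points in rational polytopes}, J. Amer. Math. Soc.
\textbf{10} (1997), 797--833.

\bibitem{Craig} P.~Craig, \emph{A new reconstruction of multivariate normal
orthant probabilities}, J. R. Stat. Soc. Ser. B \textbf{70} (2008), 227--243.

\bibitem{FZ} A.~Fitisone and Y.~Zhou, \emph{Solid angle measure of polyhedral
cones}, arXiv:2304.11102, 2023.

\bibitem{KV} M.~K\"oppe and S.~Verdoolaege, \emph{Computing parametric
rational generating functions with a primal Barvinok algorithm}, Electron. J.
Combin. \textbf{15} (2008), R16.

\bibitem{Lawrence} J.~Lawrence, \emph{Polytope volume computation}, Math.
Comp. \textbf{57} (1991), 259--271.

\bibitem{Lotz} M.~Lotz, \emph{Hadwiger's classification theorem on the sphere
via signed orthoscheme decompositions}, arXiv:2609.17437, 2026.

\bibitem{MHK} T.~Miwa, A.~J. Hayter, and S.~Kuriki, \emph{The evaluation of
general non-centred orthant probabilities}, J. R. Stat. Soc. Ser. B
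\textbf{65} (2003), 223--234.

\bibitem{Ribando} J.~M. Ribando, \emph{Measuring solid angles beyond dimension
three}, Discrete Comput. Geom. \textbf{36} (2006), 479--487.

\bibitem{Schlafli} L.~Schl\"afli, \emph{Theorie der vielfachen Kontinuit\"at},
Z\"urich, 1901.

\bibitem{TXZ} S.~Tao, G.~Xin, and Z.~Zhang, \emph{Closed-form decomposition
for simplicial cones and PDBarv algorithm for lattice point counting},
arXiv:2506.19322, 2025.

\bibitem{Varchenko} A.~N. Varchenko, \emph{Combinatorics and topology of the
disposition of affine hyperplanes in real space}, Funct. Anal. Appl.
\textbf{21} (1987), 9--19.

\bibitem{VG} A.~N. Varchenko and I.~M. Gelfand, \emph{Heaviside functions of a
configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987),
255--270.

\end{thebibliography}
\end{document}
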